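\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tp}{\mathtt{top}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hy}{\hat{y}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\spn}{\operatorname{span}}

\title{Trading Prophets with Independent Prices:\\ All Matroids, Bipartite Matchings, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{trading prophet} problem, an online algorithm buys and sells stocks whose price vectors are i.i.d.\ over time, and it competes with a prophet who knows all prices in advance. \citet{RCV} proved that if $k$ stocks have independent prices and at most $\ell$ of them may be held, then the optimal competitive ratio is $\min\{\frac12,\frac{\ell}{k}\}$. For other constraints, the best known guarantees were those for correlated prices: $\frac1{1+d}$ for a matroid of density $d$, and $\frac{1}{1+\Delta}$ for matchings in a bipartite graph of maximum degree $\Delta$.

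We prove that with independent prices the optimal ratio is exactly $\min\{\frac12,\frac1d\}$ for \emph{every} matroid, even against an unconstrained prophet. Among downward-closed families, the validity of this formula in all minors characterizes matroids. For matchings in bipartite multigraphs of maximum degree $\Delta$, and more generally for intersections of two matroids of density at most an integer $\Delta$, we prove that the optimal worst-case ratio is
\[
\Bigl(\Delta+\frac{\ln 2-\frac12+o(1)}{\ln\Delta}\Bigr)^{-1}.
\]
For three matroids, the term added to $\Delta$ is bounded away from zero.
\end{abstract}

\section{Introduction}

A trader watches several stocks whose prices fluctuate around known means. She would like to buy every stock that is cheap today and sell it tomorrow. Her portfolio has to obey diversification rules, however, so she must choose among the cheap stocks. Her benchmark is a prophet, who already knows tomorrow's prices. The trader does worst when all the stocks become cheap on the same day, since she can then take only a few of the opportunities. If different stocks move independently, she may hope that the opportunities are spread out. This paper asks how much that independence is worth.

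\citet{CCD} introduced the trading prophet problem and showed that the optimal competitive ratio for one stock with i.i.d.\ prices is $1/2$. \citet{RCV} studied several stocks. When the portfolio must be feasible in a matroid of density $d$, and prices on the same day may be correlated, they found the optimal ratio $1/(1+d)$. For independent prices they found the better ratio $\min\{1/2,\ell/k\}$, but only for the $\ell$-uniform matroid on $k$ stocks. They also asked about non-matroid constraints, and bipartite matchings in particular.

\citet{Sch} answered this question for correlated prices. The \emph{fractional covering number} $D$ of a downward-closed family is the least total weight on feasible sets that covers each stock with weight at least one. Schaller proved that the optimal ratio is $1/(1+D)$, and also treated unknown and exchangeable price laws. Here $D=d$ for a matroid, and $D$ is the maximum degree for bipartite matchings. Other recent work changes the trading rules \citep{ABLV,AGWZ}. To our knowledge, $1/(1+D)$ has remained the best guarantee for independent prices under general matroid and matching constraints.

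\subsection*{Our Contributions.}

Throughout the paper, price vectors are i.i.d.\ over time with a known law, and the prices of different stocks are independent.

\paragraph{All matroids.}
Our first result removes the uniformity assumption from the theorem of Rajput et al.

\begin{theorem}\label{thm:matroid}
Let the algorithm be constrained by a loopless matroid of density $d$. Let the prophet be constrained by any downward-closed family that contains all singletons. Then the optimal competitive ratio is exactly $\min\{\frac12,\frac1d\}$.
\end{theorem}

The $\ell$-uniform matroid has $d=k/\ell$, so this contains Theorems 1.1--1.3 of \citet{RCV}, including their resource augmentation result. It also covers their motivating example. If the trader may hold at most $\ell_i$ of the $k_i$ stocks of type $i$, and at most $\ell$ stocks in total, then the ratio is $\min\{1/2,\ \ell/k,\ \min_i \ell_i/k_i\}$.

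\paragraph{Bipartite matchings and two matroids.}
Theorem~\ref{thm:matroid} suggests that independence should always improve $1/(1+D)$ to $\min\{1/2,1/D\}$. For matchings this is false, but only by a vanishing term in the denominator, which we determine with its leading constant. Put
\[
\kappa=\int_0^1 2u\ln(2u)\,du=\ln 2-\tfrac12\approx 0.193 .
\]

\begin{theorem}\label{thm:two}
For an integer $\Delta$, let $1/\Gamma_\Delta$ be the infimum of the optimal competitive ratios over all intersections of two loopless matroids of density at most $\Delta$, where both players have the same constraint. As $\Delta\to\infty$,
\[
\Gamma_\Delta=\Delta+\frac{\kappa+o(1)}{\ln\Delta}.
\]
The same formula holds if the infimum is taken only over matching constraints in bipartite multigraphs of maximum degree $\Delta$.
\end{theorem}

\paragraph{More general constraints.}
Neither theorem extends to a larger number of matroids. Moreover, the formula of Theorem~\ref{thm:matroid} characterizes matroids. Minors are defined in Section~\ref{sec:prelims}, and in the next two theorems both players have the same constraint.

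\begin{theorem}\label{thm:three}
There is a constant $c>0$ with the following property. For every integer $\Delta\ge2$, some intersection of three partition matroids has $D=\Delta$ and optimal ratio at most $1/(\Delta+c)$. Over all downward-closed families with $D=\Delta$, the infimum of the optimal ratios is $1/(\Delta+1)$.
\end{theorem}

\begin{theorem}\label{thm:char}
A downward-closed family containing all singletons is a matroid if and only if each of its minors $\cF'$ has optimal ratio $\min\{1/2,1/D(\cF')\}$.
\end{theorem}

The table lists the reciprocals of the optimal ratios. Its last three rows give the worst case over families with $D=\Delta$.

\begin{center}
\begin{tabular}{lcc}
\toprule
Constraint & Correlated prices (known) & Independent prices (this paper)\\
\midrule
Any one matroid & $d+1$ & $\max\{2,d\}$\\
Two matroids; bipartite matchings & $\Delta+1$ & $\Delta+(\kappa+o(1))/\ln\Delta$\\
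Three matroids & $\Delta+1$ & $\Delta+\Theta(1)$\\
Downward-closed families & $\Delta+1$ & $\Delta+1$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Insights and techniques.}
The optimal online algorithm is already known: it holds a maximum weight feasible set for the weights ``mean minus current price''. Our contribution is its analysis.
\begin{itemize}
\item The ratio can be written as an extremal problem about independent nonnegative weights (Lemma~\ref{lem:red}). This is the counterpart for independent prices of Theorem 2.1 of \citet{Sch}. It uses rare price spikes, as do the hard instances of \citet{RCV}.
\item For one matroid, the key step is a lower bound on the expected rank of a random subset with arbitrary inclusion probabilities (Lemma~\ref{lem:rank}). \citet{Soto} bounded the rank of uniformly sampled sets in terms of density, and our differential inequality is in the spirit of the Poisson clock argument of \citet{CCPV}. We handle unequal probabilities by running clocks of equal rate for unequal lengths of time.
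\item For two matroids, we improve a feasible set along random walks in its exchange graph, steering each walk towards elements of high weight. Steering is free except at steps where the walk has essentially one way to continue. Each such step costs $\kappa$ units of relative entropy out of a budget of about $\ln\Delta$, and we show that such steps are few. Loop-erased alternating walks were used by \citet{GKK13}, and exchange cycles were cut into short pieces by \citet{LSV} and \citet{CVZ}. Our hard instance for matchings is a weighted relative of the chains of \citet{GKK10}.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} sets up the model and the extremal problem. Section~\ref{sec:hard} constructs the hard instances, and Section~\ref{sec:alg} proves the guarantees.

\section{Preliminaries}\label{sec:prelims}

Let $E$ be the set of $k\ge1$ stocks. For $w\in\mathbb{R}^E$ and $S\subseteq E$, write $w(S)=\sum_{e\in S}w_e$, and let $\one_S$ be the incidence vector of $S$. We write $x^+=\max\{x,0\}$ and $x^-=(-x)^+$, coordinatewise for vectors.

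\subsection{Matroids}

A \emph{constraint} is a downward-closed family $\cF\subseteq 2^E$ that contains all singletons. Its members are called \emph{feasible}. Put
\[
\tp_\cF(w)=\max_{S\in\cF}w(S).
\]
This function is monotone, convex and subadditive, and $\tp_\cF(w)=\tp_\cF(w^+)$. We omit the subscript when it is clear. A \emph{minor} of $\cF$ is a family $\{T\subseteq S: C\cup T\in\cF\}$, where $C\in\cF$ and $S$ is a nonempty set of elements $e\notin C$ with $C+e\in\cF$.

A constraint $\cM$ is a (loopless) \emph{matroid} if for all $I,J\in\cM$ with $|I|<|J|$ there is $e\in J\setminus I$ with $I+e\in\cM$. Minors of matroids are matroids. The \emph{rank} $\rk(S)$ is the size of a largest feasible subset of $S$. The set $\spn(S)=\{e:\rk(S+e)=\rk(S)\}$ has the same rank as $S$. The \emph{density} of $\cM$ is $\max_{S\neq\emptyset}|S|/\rk(S)$. We use two classical facts; the first expresses the correctness of the greedy algorithm.

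\begin{fact}\label{fact:greedy}
For a matroid $\cM$ and $y\ge0$, we have $\tp_\cM(y)=\int_0^\infty\rk(\{e:y_e>x\})\,dx$.
\end{fact}

\begin{fact}[\citealp{Edm}]\label{fact:edmonds}
The convex hull of the incidence vectors of the feasible sets of a matroid is the polytope $\{x\ge0: x(S)\le\rk(S)\text{ for all }S\}$. For two matroids $\cM_1,\cM_2$, the convex hull for $\cM_1\cap\cM_2$ is the intersection of their polytopes.
\end{fact}

It follows that $D=d$ for a matroid. If $\cM_1$ and $\cM_2$ have density at most $\Delta$, then $\one_E/\Delta$ lies in both polytopes, and so
\begin{equation}\label{eq:cover}
w(E)\le\Delta\cdot\tp_{\cM_1\cap\cM_2}(w)\qquad\text{for all }w\ge 0.
\end{equation}

\subsection{Trading Prophets}

An instance consists of $n\ge2$ i.i.d.\ price vectors $X^1,\dots,X^n\in\mathbb{R}^E$. Their law is known, has independent coordinates, and has a finite mean $\mu$. After seeing $X^t$, the algorithm chooses a set $S_t\in\cF$ to hold until time $t+1$. Its profit is $\sum_{t<n}(X^{t+1}-X^t)(S_t)$. The prophet sees all the prices first, and chooses its sets from a constraint $\cG$. The competitive ratio of an algorithm is the infimum, over instances with nonconstant prices, of its expected profit divided by the prophet's.

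A prime on a random variable denotes an independent copy. Let $X$ have the law of $X^1$. The prophet maximizes each term of the profit separately, and the best online algorithm maximizes the conditional expectation $(\mu-X^t)(S_t)$ of each term. This gives the following.

\begin{fact}[\citealp{RCV}; see also \citealp{Sch}]\label{fact:step}
The prophet's expected profit is $(n-1)\,\Ex\,\tp_\cG(X'-X)$. The optimal online expected profit is $(n-1)\,\Ex\,\tp_\cF(\mu-X)$, and it is attained by holding a maximum weight feasible set for $\mu-X^t$ at each time $t$.
\end{fact}

Let $\Gamma(\cF,\cG)$ be the reciprocal of the optimal competitive ratio, and let $\Gamma(\cF)=\Gamma(\cF,\cF)$. A \emph{weight vector} is a random vector $Y$ whose coordinates are independent, nonnegative and integrable.

\begin{lemma}\label{lem:red}
For all constraints $\cF$ and $\cG$,
\begin{equation}\label{eq:red}
\Gamma(\cF,\cG)=\sup_Y\ \frac{\Ex\,Y(E)+\Ex\,\tp_\cG(Y-Y')}{\Ex\,\tp_\cF(Y)},
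\end{equation}
where $Y$ ranges over the weight vectors that are not almost surely zero.
\end{lemma}

\begin{proof}
Translating the prices changes no profit, so assume $\mu=0$. Put $Y=X^-$ and $Y'=(X')^-$. Then $\tp_\cF(-X)=\tp_\cF(Y)$. Since $X'-X\le (X')^++Y-Y'$, we have
\[
\tp_\cG(X'-X)\le\sum_e (X'_e)^++\tp_\cG(Y-Y').
\]
Also $\Ex (X'_e)^+=\Ex Y_e$. By Fact~\ref{fact:step}, $\Gamma(\cF,\cG)$ is at most the supremum.

Conversely, given $Y$, let $X_e=-Y_e+\xi_e\,\Ex[Y_e]/\varepsilon$, where the $\xi_e$ are independent Bernoulli$(\varepsilon)$ variables, independent of $Y$. These prices are independent and have mean zero. Since $-X\le Y$, the algorithm earns at most $\Ex\,\tp_\cF(Y)$ per step. With probability $(1-\varepsilon)^{2k}$, all the variables $\xi_e$ and $\xi'_e$ vanish, and the prophet earns $\tp_\cG(Y-Y')$. For each $e$, with probability $\varepsilon(1-\varepsilon)^{2k-1}$ only $\xi'_e$ is nonzero, and holding $e$ then earns $\Ex[Y_e]/\varepsilon$ on average. So the prophet earns at least $(1-\varepsilon)^{2k}$ times the numerator of \eqref{eq:red}. Let $\varepsilon\to0$.
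\end{proof}

All the weight vectors in the next section are bounded, so a translation makes the corresponding prices positive.

\section{Hardness Results}\label{sec:hard}

\subsection{Arbitrary matroids.}

\begin{theorem}[Hardness part of Theorem~\ref{thm:matroid}]
For every matroid $\cM$ of density $d$ and every constraint $\cG$, we have $\Gamma(\cM,\cG)\ge\max\{2,d\}$.
\end{theorem}

\begin{proof}
In \eqref{eq:red}, the constant vector $Y=\one_S$ gives the quotient $|S|/\rk(S)$. A vector with one Bernoulli$(p)$ coordinate and all other coordinates zero gives $(p+p(1-p))/p=2-p$. Maximize over $S$, and let $p\to0$.
\end{proof}

\subsection{Bipartite matchings.}

\begin{theorem}[Hardness part of Theorem~\ref{thm:two}]\label{thm:twohard}
Let $\Delta\ge2$, $\theta>0$ and $\beta=e^{-\theta}$. The supremum of $\Gamma(\cF)$ over matching constraints in bipartite multigraphs of maximum degree $\Delta$ is at least
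\[
\Delta+\frac{(1-\beta)\kappa-\Delta\beta}{\theta+\beta}.
\]
In particular, it exceeds $\Delta$ for every $\Delta\ge2$, and it is at least $\Delta+(\kappa-o(1))/\ln\Delta$.
\end{theorem}

Such a matching constraint is the intersection of two partition matroids of density at most $\Delta$, so the bound applies to $\Gamma_\Delta$ as well.

\begin{proof}
Take a path with consecutive edges $b_0,a_1,b_1,\dots,a_m,b_m$, and replace each $b_i$ by $\Delta-1$ parallel edges of weight $1$. Give $a_i$ the weight $1+Z_i$, where
\[
Z_i=\frac1\theta\ln\bigl(\beta+(1-\beta)\,2U_i\bigr)
\]
and the $U_i$ are independent and uniform on $[0,1]$. Then $Z_i\ge-1$ and $\Ex\,e^{\theta Z_i}=1$. The larger of two independent uniform variables has density $2u$, so concavity of the logarithm gives $\Ex\max\{Z_i,Z_i'\}\ge(1-\beta)\kappa/\theta$. The edges $a_i$ form a matching, and $y'+(y-y')^+=\max\{y,y'\}$. Hence the numerator of \eqref{eq:red} is at least
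\[
m\bigl(\Delta+(1-\beta)\kappa/\theta\bigr).
\]

For the denominator, split the edges $a_i$ of any matching into maximal runs $a_i,\dots,a_j$. Such a run excludes the bundles $b_{i-1},\dots,b_j$, and different runs exclude different bundles. Therefore
\[
\tp(Y)\le m+1+\sum_{i=1}^m\Bigl(\max_{i\le j\le m}(Z_i+\dots+Z_j)-1\Bigr)^+ .
\]
For fixed $i$, the sequence $e^{\theta(Z_i+\dots+Z_j)}$ is a nonnegative martingale of mean one. By the maximal inequality, the inner maximum exceeds $x$ with probability at most $e^{-\theta x}$. Integrating over $x\ge1$ gives $\Ex\,\tp(Y)\le m+1+m\beta/\theta$.

As $m\to\infty$, the quotient of the two bounds tends to $(\Delta\theta+(1-\beta)\kappa)/(\theta+\beta)$, which is the stated expression. For the last two assertions, take $\theta$ large and $\theta=\ln(\Delta\ln\Delta)$, respectively.
\end{proof}

\subsection{More general constraints.}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
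There are a constant $\eta\in(0,1)$ and arbitrarily large cubic bipartite graphs in which every set $S$ of at most half the vertices is left by at least $\eta|S|$ edges; the Ramanujan graphs of \citet{MSS} are an example. Take such a graph, with $m$ vertices on each side. Place one stock at each left vertex and $\Delta-1$ stocks at each right vertex. A stock uses the three edges at its vertex, and a set of stocks is feasible if it uses no edge twice.

The edges split into three perfect matchings, so this constraint is an intersection of three partition matroids. The stocks split into $\Delta$ feasible sets, and the $\Delta$ stocks using any one edge exclude each other. Thus $D=\Delta$.

Let $S$ be a set of left vertices, with neighborhood $N(S)$. Exactly $3(|N(S)|-|S|)$ edges leave $S\cup N(S)$. With $a=\eta/3$, this gives
\[
|N(S)|-|S|\ge a\min\{|S|,m-|S|\}.
\]
Give the right stocks weight $1$, and give the $i$th left stock weight $1+a\xi_i$, for independent uniform signs $\xi_i$. A feasible set whose left part is $S$ has weight at most
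\[
|S|+a\,\xi(S)+m-|N(S)|\le m+a\bigl(\xi(S)-\min\{|S|,m-|S|\}\bigr)\le m+a\Bigl|\sum_{i=1}^m\xi_i\Bigr| .
\]
So the denominator of \eqref{eq:red} is at most $m+a\sqrt m$. The left stocks form a feasible set, so the numerator is $\Delta m+am/2$. For large $m$ we get $\Gamma\ge\Delta+a/4$.

For the second assertion, take $\Delta$ disjoint blocks of $m$ stocks, and call a set feasible if it lies within one block. Again $D=\Delta$. With Bernoulli$(p)$ weights, the numerator of \eqref{eq:red} is at least $\Delta mp+mp(1-p)$, and the denominator is at most $mp+\Delta\sqrt m$. Their quotient tends to $\Delta+1$ as $m\to\infty$ and then $p\to0$. The reverse bound $\Gamma\le D+1$ is Theorem 1.1 of \citet{Sch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The minors of a matroid satisfy the formula by Theorem~\ref{thm:matroid}, whose proof is completed in Section~\ref{sec:algmat}.

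Suppose that $\cF$ is not a matroid. Among the pairs $I,J\in\cF$ with $|I|<|J|$ that violate the exchange axiom, choose one with $|I\setminus J|$ minimum. By downward closure there is $b\in I\setminus J$. Put $C=I-b$. Applying minimality twice gives distinct $a,c\in J\setminus I$ with $C+a+c\in\cF$. Neither $I+a$ nor $I+c$ is feasible. So the minor defined by $C$ and $\{a,b,c\}$ has maximal sets $\{a,c\}$ and $\{b\}$, and it has $D=2$.

In this minor, let $Y_a$ and $Y_c$ be Bernoulli$(1/2)$, and let $Y_b$ be Bernoulli$(17/18)$. Then
\[
2\,\Ex\,\tp(Y)-\Ex[Y_a+Y_b+Y_c]=\Ex|Y_a+Y_c-Y_b|=\frac12+\frac{16}{576}.
\]
The integer $(Y_a-Y_a')^++(Y_c-Y_c')^+$ has mean $1/2$ and vanishes with probability $9/16$. Hence
\[
\Ex\,\tp(Y-Y')=\frac12+\frac9{16}\cdot\frac{17}{18}\cdot\frac1{18}=\frac12+\frac{17}{576}.
\]
By \eqref{eq:red}, this minor has $\Gamma>2$.
\end{proof}

\section{Algorithmic Results}\label{sec:alg}

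We now bound the quotient in \eqref{eq:red} from above. By Fact~\ref{fact:step}, every such bound is a guarantee for the algorithm that holds a maximum weight feasible set for $\mu-X^t$. For a weight vector $Y$, put
\[
\hy_e=\Ex\max\{Y_e,Y'_e\}=\Ex\,Y_e+\Ex(Y_e-Y'_e)^+ .
\]

\subsection{Arbitrary matroids.}\label{sec:algmat}

\begin{lemma}\label{lem:rank}
Let $\cM$ be a matroid of density at most $d$, where $d$ is real. Let $S$ contain each element $e$ independently with probability $p_e$. Then
\[
\Ex\,\rk(S)\ge\frac1d\sum_{e\in E}\bigl(1-(1-p_e)^d\bigr).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that every $p_e<1$. Put $\lambda_e=-\ln(1-p_e)$. For $t\ge0$, let $S_t$ contain each $e$ independently with probability
\[
p_e(t)=1-\exp\bigl(-(\lambda_e-t)^+\bigr).
\]
Let $r(t)=\Ex\,\rk(S_t)$ and $E_t=\{e:\lambda_e>t\}$. The function $r$ is continuous and piecewise smooth. It equals $\Ex\,\rk(S)$ at $t=0$, and it vanishes for large $t$.

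The partial derivative of the expected rank with respect to the inclusion probability of $e$ is $\Pr[e\notin\spn(S_t-e)]$. For $e\in E_t$ we have $\frac{d}{dt}p_e(t)=-\Pr[e\notin S_t]$. The two events here are independent, and their intersection is the event $e\notin\spn(S_t)$. So for all but finitely many $t$,
\[
-r'(t)=\sum_{e\in E_t}\Pr[e\notin\spn(S_t)]\ \ge\ |E_t|-\Ex\,|\spn(S_t)|\ \ge\ |E_t|-d\cdot r(t).
\]
The last step applies the density bound to $\spn(S_t)$. Thus the derivative of $-\exp(-td)\,r(t)$ is at least $\exp(-td)\,|E_t|$. Integrating gives
\[
r(0)\ge\sum_{e\in E}\int_0^{\lambda_e}\exp(-td)\,\mathrm{d}t=\frac1d\sum_{e\in E}\bigl(1-(1-p_e)^d\bigr).\qedhere
\]
\end{proof}

\begin{theorem}[Algorithmic part of Theorem~\ref{thm:matroid}]
For every matroid $\cM$ of density $d$ and every constraint $\cG$, we have $\Gamma(\cM,\cG)\le\max\{2,d\}$.
\end{theorem}

\begin{proof}
Let $Y$ be a weight vector, and put $d_*=\max\{2,d\}$. Apply Fact~\ref{fact:greedy}, and then Lemma~\ref{lem:rank} with the parameter $d_*$. This gives
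\[
d_*\,\Ex\,\tp_\cM(Y)\ge\sum_e\int_0^\infty\bigl(1-\Pr[Y_e\le x]^{d_*}\bigr)\,dx\ge\sum_e\int_0^\infty\bigl(1-\Pr[Y_e\le x]^{2}\bigr)\,dx=\hy(E).
\]
Since $\tp_\cG(Y-Y')\le\sum_e(Y_e-Y_e')^+$, the numerator of \eqref{eq:red} is at most $\hy(E)$.
\end{proof}

\subsection{Intersections of two matroids.}

Fix $\cF=\cM_1\cap\cM_2$, where both matroids have density at most the integer $\Delta$. Fix integers $B\ge2$ and $L\ge1$, to be chosen at the end, and put
\begin{equation}\label{eq:A}
A=2\exp\bigl(\kappa L+\sqrt{L\ln B}\bigr).
\end{equation}
We first treat weight vectors that are random only on a set $H$, with an error term proportional to $\hy(H)$. We reveal their weights gradually. Lemma~\ref{lem:round} shows that revealing a few more weights is profitable as long as the current optimum is too small, and Lemma~\ref{lem:few} turns this into a bound on $\Ex\,\tp(Y)$. A sampling argument then handles arbitrary weight vectors. All of this is part of the analysis; the trading algorithm is unchanged.

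Until the end of Lemma~\ref{lem:few}, $Y$ has finite support. Write $Y_e=Q_e(U_e)$, where $Q_e$ is nondecreasing and the $U_e$ are independent and uniform on $[0,1]$. Then $\hy_e=\int_0^1 2u\,Q_e(u)\,du$. To \emph{probe} $e$ is to learn $Y_e$. A randomized procedure that probes $e$ can generate $U_e$ from its conditional law, so we regard it as learning $U_e$ too.

Fix a nonempty set $H\subseteq E$ of unprobed elements, and a deterministic vector $w\ge0$ that vanishes on $H$. For $P\subseteq H$, let $w^P$ equal $Y$ on $P$ and $w$ elsewhere. Put
\[
V_P=\tp(w^P),\qquad V=V_\emptyset=\tp(w).
\]

\paragraph{The exchange graph.}
Choose $M\in\cF$ with $w(M)=V$ and $M\cap H=\emptyset$. The \emph{nodes} of the graph are the elements of $M$ and one extra node $o$. Give them costs $c_u=w_u$ for $u\in M$, and $c_o=0$.

For $i=1,2$ we define a map $\varphi_i:E\to M\cup\{o\}$. If $M$ does not span $e$ in $\cM_i$, put $\varphi_i(e)=o$. Otherwise, let $K(e)$ be the unique minimal subset of $M$ that spans $e$; thus $K(e)=\{e\}$ for $e\in M$. For any set $S$ of spanned elements, $\bigcup_{e\in S}K(e)$ spans $S$, so it has at least $|S|/\Delta$ members. By Hall's theorem we can choose $\varphi_i(e)\in K(e)$ so that each $u\in M$ is chosen at most $\Delta$ times. In all cases,
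\begin{equation}\label{eq:exch}
(M-\varphi_i(e))+e\in\cM_i .
\end{equation}

Regard each $e\in E$ as an arc from $\varphi_1(e)$ to $\varphi_2(e)$. We also allow \emph{dummy} arcs, of weight zero, from any node to $o$ and from $o$ to any node. The \emph{gain} of an arc is its $w$-weight minus the cost of its tail. The gain $g(W)$ of a walk $W$ is the sum of the gains of its arcs, counted with multiplicity. Let $H(W)$ be the set of arcs of $H$ on $W$.

\begin{lemma}\label{lem:walk}
Let $W$ be a closed walk that uses each arc of $H$ at most once. Then $g(W)\le0$. Moreover, whenever $H(W)\subseteq P\subseteq H$,
\[
g(W)+Y(H(W))\le |H(W)|\cdot(V_P-V).
\]
\end{lemma}

\begin{proof}
We may assume that $W$ has length $j\ge1$. Let $\one_a=0$ for a dummy arc $a$, and let $\one_o=0$. Since $W$ is closed,
\[
z:=\sum_{a\in W}\bigl(\one_a-\one_{\tail(a)}\bigr)=\sum_{a\in W}\bigl(\one_a-\one_{\head(a)}\bigr).
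\]
By \eqref{eq:exch} and downward closure, adding any one term of the first sum to $\one_M$ gives a feasible set of $\cM_1$. The same holds for the second sum and $\cM_2$. So $\one_M+z/j$ lies in both polytopes. By Fact~\ref{fact:edmonds}, it equals $\Ex_S[\one_S]$ for a random set $S\in\cF$. Hence $g(W)=w\cdot z=j\,\Ex_S[w(S)-V]\le0$.

For the second claim, fix the value of $Y$. The difference $w^P(S)-V$ is always at most $V_P-V$, and it is at most $0$ if $S$ misses $H$. Also $\Pr[S\cap H\ne\emptyset]\le z(H)/j=|H(W)|/j$. Therefore
\[
g(W)+Y(H(W))=w^P\cdot z=j\,\Ex_S[w^P(S)-V]\le|H(W)|\cdot(V_P-V).\qedhere
\]
\end{proof}

\paragraph{Steering a random route.}
Consider any directed graph whose arc set is $H$. A \emph{route} is a walk, possibly empty, that has a specified start node and whose arcs have distinct tails. Let $\tau$ be a random route with a given law. If $\sigma$ is a prefix of $\tau$ with positive probability, put
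\[
q(e\mid\sigma)=\Pr[\sigma e\text{ is a prefix of }\tau\mid\sigma\text{ is a prefix of }\tau].
\]
Call $e$ \emph{forced after} $\sigma$ if $q(e\mid\sigma)>1/2$. At most one arc is forced after a given $\sigma$. An arc of $\tau$ is \emph{forced} if it is forced after the prefix that precedes it.

\begin{lemma}\label{lem:steer}
There is a randomized adaptive probing procedure that outputs a route with the law of $\tau$ and has the following properties.
\begin{enumerate}
\item[(a)] It probes every arc of its output. It probes each $e\in H$ with probability at most $2\Pr[e\in\tau]$.
\item[(b)] Conditioned on the output, the variables $U_e$ on its arcs are independent. They are uniform on the forced arcs and have density $2u$ on the other arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the start node from its law. Given the current prefix $\sigma$, divide a circle of circumference one into half-open intervals: one of length $q(e\mid\sigma)$ for each arc $e$, and the remainder for the option ``stop''. Choose a uniform point of the circle and its antipode. A point in the interval of an unforced arc $e$ gets the score $U_e$, which we probe. Any other point gets a fresh uniform score. Follow the option whose point has the higher score. If this option is a forced arc, probe that arc.

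Every arc with $q(e\mid\sigma)>0$ leaves the last node of $\sigma$, and this node is then not the tail of any arc of $\sigma$. Earlier probes concerned only arcs leaving those tails. So all the current candidates are unprobed. Moreover, the interval of an unforced arc cannot contain both points. Thus, given the history and the two points, the scores are independent and uniform.

It follows that the winning point is uniform on the circle, and that its score is independent of its position and has density $2u$. So, given the history, we append $e$ with probability $q(e\mid\sigma)$, and in that case $U_e$ has the law stated in (b). These conditional laws depend on the history only through $\sigma$. Multiplying them shows that the output has the law of $\tau$, and proves (b). Finally, $e$ is probed at $\sigma$ only if one of the two points falls in its interval, which has probability at most $2q(e\mid\sigma)$. Summing over $\sigma$ proves (a).
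\end{proof}

On forced arcs we will obtain the density $2u$ by a change of measure. To control it, let $\hat U_1,\dots,\hat U_r$ be independent with density $2u$, where $r\le L$. For $\theta\ge0$,
\[
\ln\Ex\,(2\hat U_1)^\theta=\theta\ln2-\ln(1+\theta/2)\le\kappa\theta+\theta^2/8 .
\]
By \eqref{eq:A} and Markov's inequality with $\theta=4\sqrt{(\ln B)/L}$,
\begin{equation}\label{eq:tail}
\Pr\Bigl[\prod_{i=1}^r2\hat U_i>A/2\Bigr]\le\exp\bigl(L\theta^2/8-\theta\sqrt{L\ln B}\bigr)=B^{-2}\le 1/B .
\end{equation}

\begin{lemma}[One round of probing]\label{lem:round}
Let $h=|H|$. There is a randomized adaptive procedure that probes a set $P\subseteq H$ such that $\Pr[e\in P]\le2B/h$ for each $e\in H$, and
\[
w(E)+\Bigl(1-\frac2B\Bigr)\hy(H)\le\Bigl(\Delta+\frac1L\Bigr)V+ABh\cdot\Ex[V_P-V].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a graph on the arcs of $H$.}
To the arcs of $E$, add dummy arcs until each node of $M$ has in-degree and out-degree exactly $\Delta$. Then $o$ is balanced too, and the total gain of all the arcs is $w(E)-\Delta V$. Take an Euler tour of each component. Discard the tours that avoid $H$; their gains are nonpositive by Lemma~\ref{lem:walk}. Cut the other tours just before each arc of $H$. For each $e\in H$, this gives a walk that starts with $e$ and has no other arc of $H$. Call it the \emph{leg} of $e$, and let $\gamma_e$ be its gain. Then
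\begin{equation}\label{eq:gamma}
\gamma(H)\ge w(E)-\Delta V .
\end{equation}
The \emph{leg graph} has arc set $H$, with $e$ directed from the start of its leg to the end of its leg. It is balanced. Let $m_u$ be the common in-degree and out-degree of node $u$ in it.

\emph{Step 2: a random walk and its pieces.}
Let $e_0$ be uniform in $H$. For $t=1,\dots,B$, let $e_t$ be a uniform arc of the leg graph leaving the end of $e_{t-1}$. Say that $e_t$ runs from $u_t$ to $u_{t+1}$. By balance, every $e_t$ is uniform in $H$, and $\Pr[u_t=u]=m_u/h$ for $0\le t\le B+1$.

We erase the loops of $e_1,\dots,e_B$ as they appear. Let $\sigma_0$ be the empty route at $u_1$. At time $t\ge1$, put $\tau_t=\sigma_{t-1}e_t$. If $u_{t+1}$ is the tail of an arc of $\tau_t$, remove that arc and all later arcs, and call the removed cycle a \emph{piece of time $t$}. Let $\sigma_t$ be what remains. By induction, $\sigma_t$ runs from $u_1$ to $u_{t+1}$ and visits no node twice. Hence each $\tau_t$ is a route.

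Expanding the legs turns each piece into a closed walk in the exchange graph. We form one more piece of time $B$ from the leftover route $\sigma_B$. To close it, follow dummy arcs from $u_{B+1}$ through $o$ to $\varphi_2(e_0)$, and then follow the leg of $e_0$ without its first arc. This closing part contains no arc of $H$. Its gain is $\gamma_{e_0}+c_{u_0}-c_{u_{B+1}}$, which has expectation $\gamma(H)/h$. Each of the steps $1,\dots,B$ lies in exactly one piece. So the expected total gain of the pieces is $(B+1)\gamma(H)/h$.

\emph{Step 3: forced steps are few.}
Let $T$ be uniform in $\{1,\dots,B\}$ and independent of the walk. Define forced arcs with respect to the law of $\tau=\tau_T$. Call step $t$ forced if $e_t$ is forced after $\sigma_{t-1}$. Until this step is erased, the prefix preceding it does not change. So it has the same status in each route $\tau_s$ that contains it.

Given $e_0,\dots,e_{t-1}$, the arc $e_t$ is uniform among $m_{u_t}$ arcs, and at most one of them is forced after $\sigma_{t-1}$. Therefore
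\begin{equation}\label{eq:forced}
\Ex\bigl[c_{u_t}\,\one\{\text{step $t$ is forced}\}\bigr]\le\sum_{u:\,m_u>0}\frac{m_u}{h}\cdot\frac{c_u}{m_u}\le\frac Vh .
\end{equation}

\emph{Step 4: cutting the pieces into windows.}
We replace each piece by closed walks $W$, called \emph{windows}, with coefficients $\alpha_W$. A piece with at most $L$ forced arcs is its own window, with coefficient $1$. Otherwise, let $f_1,\dots,f_r$ be its forced arcs in cyclic order, where $r>L$. For each $j$ modulo $r$, take the part of the piece that starts with $f_j$ and ends just before $f_{j+L}$. Close it by two dummy arcs through $o$, and give it coefficient $1/L$. Every step of the piece lies in exactly $L$ of these windows. So their weighted gain is the gain of the piece minus $\frac1L\sum_j c_{\tail(f_j)}$.

Summing over all windows and using \eqref{eq:forced}, we get
\begin{equation}\label{eq:totals}
\Ex\sum_W\alpha_W\,g(W)\ge\frac{(B+1)\gamma(H)-BV/L}{h},
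\qquad
\Ex\sum_W\alpha_W\,\hy(H(W))=\frac{B\,\hy(H)}{h}.
\end{equation}
A window inherits the time of its piece. A window of time $t$ has at most $L$ forced arcs, uses each arc of $H$ at most once, and satisfies $H(W)\subseteq\tau_t$. The pieces of a given time share no arc of $H$, so
\begin{equation}\label{eq:size}
\sum_{W\text{ of time }t}\alpha_W\,|H(W)|\le B .
\end{equation}

\emph{Step 5: the procedure.}
Run the procedure of Lemma~\ref{lem:steer} for $\tau$, and let $P$ be the probed set. Then
\[
\Pr[e\in P]\le2\Pr\bigl[e\in\{e_1,\dots,e_B\}\bigr]\le 2B/h .
\]
For the analysis, use fresh randomness to draw the walk and $T$ from their conditional law given that $\tau_T$ equals the output. They then have their original joint law, and Lemma~\ref{lem:steer}(b) remains true when we condition on them. Write $\Ex_*$ for expectation conditioned on the walk and $T$.

For a window $W$ of time $T$, let $\Lambda_W$ be the product of $2U_e$ over its forced arcs. Then $\Ex_*\Lambda_W=1$. Under the probability measure with density $\Lambda_W$, the variables $U_e$ for $e\in H(W)$ are independent, and all of them have density $2u$. In particular, $Y_e$ has mean $\hy_e$ under this measure. Put $\bar\Lambda_W=\Lambda_W\one\{\Lambda_W\le A\}$.

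Fix $e\in H(W)$. If the product of $2U_f$ over the forced arcs $f\neq e$ of $W$ is at most $A/2$, then $\Lambda_W\le A$. Under the new measure, this event is independent of $U_e$, and by \eqref{eq:tail} it has probability at least $1-1/B$. So $\Ex_*[\bar\Lambda_WY_e]\ge(1-1/B)\hy_e$. Since $g(W)\le0$ and $\Ex_*\bar\Lambda_W\le1$, we obtain
\[
g(W)+\Bigl(1-\frac1B\Bigr)\hy(H(W))\le\Ex_*\Bigl[\bar\Lambda_W\bigl(g(W)+Y(H(W))\bigr)\Bigr]\le A\,|H(W)|\cdot\Ex_*[V_P-V].
\]
The second inequality uses Lemma~\ref{lem:walk}, together with $H(W)\subseteq P$, $0\le\bar\Lambda_W\le A$ and $V_P\ge V$.

Multiply by $\alpha_W$, sum over the windows of time $T$, and take expectations. Given the walk, each window has time $T$ with probability $1/B$. By \eqref{eq:totals} and \eqref{eq:size},
\[
\frac{(B+1)\gamma(H)+(B-1)\hy(H)-BV/L}{Bh}\le AB\cdot\Ex[V_P-V].
\]
Multiply by $Bh/(B+1)$, and use $\frac{B-1}{B+1}\ge1-\frac2B$ and $\frac{B}{B+1}\le1$. This gives
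\[
\gamma(H)+\Bigl(1-\frac2B\Bigr)\hy(H)-\frac VL\le ABh\cdot\Ex[V_P-V].
\]
The lemma now follows from \eqref{eq:gamma}.
\end{proof}

Next we charge a fee for each probe, and we apply Lemma~\ref{lem:round} at the point where further probing no longer pays.

\begin{lemma}\label{lem:few}
Suppose that $AB^4\le\Delta$. Let $Y$ be a finitely supported weight vector whose coordinates outside $H$ are constant. Then
\[
\hy(E)\le\Bigl(\Delta+\frac1L\Bigr)\Ex\,\tp(Y)+\frac5B\,\hy(H).
\]
This also holds for $H=\emptyset$.
\end{lemma}

\begin{proof}
The case $H=\emptyset$ follows from \eqref{eq:cover}. We may also assume that $\Delta\,\Ex\,\tp(Y)\le\hy(E)$, since otherwise there is nothing to prove. Let $w$ equal $Y$ outside $H$ and zero on $H$, and put $\lambda=B/\Delta$.

Among the finitely many deterministic adaptive policies for probing elements of $H$, choose one that maximizes $\Ex[V_R-\lambda\hy(R)]$, where $R$ is the set it probes. No randomized policy does better, because it is a mixture of deterministic ones. Compare the chosen policy with the one that probes nothing. Since $V_R\le\tp(Y)$, and $\Delta V_\emptyset\ge\hy(E\setminus H)$ by \eqref{eq:cover}, we get
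\begin{equation}\label{eq:R}
\Ex\,\hy(R)\le\frac{\Ex\,\tp(Y)-V_\emptyset}{\lambda}\le\frac{\hy(H)}{\lambda\Delta}=\frac{\hy(H)}{B}.
\end{equation}

Now condition on a final state of the policy that has positive probability. The weights in $H\setminus R$ keep their original joint law. Suppose that $R\neq H$, and apply Lemma~\ref{lem:round} with the unprobed set $H\setminus R$ and the known weights $w^R$. By optimality, continuing with that procedure does not increase the objective. So, conditionally on the state,
\[
\Ex[V_{R\cup P}-V_R]\le\lambda\,\Ex\,\hy(P)\le\frac{2\lambda B\,\hy(H)}{|H\setminus R|}.
\]
We have $w^R(E)\ge\hy(E\setminus H)$ and $2\lambda AB^2\le2/B$. Therefore Lemma~\ref{lem:round} gives
\[
\hy(E\setminus R)\le\Bigl(\Delta+\frac1L\Bigr)V_R+\frac4B\,\hy(H).
\]
If $R=H$, this inequality holds by \eqref{eq:cover}. Take expectations and add \eqref{eq:R}.
\end{proof}

It remains to choose $H$. The prophet holds only one feasible set at a time, and this lets us keep $\hy(H)$ small.

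\begin{theorem}[Algorithmic part of Theorem~\ref{thm:two}]
If $\cF$ is the intersection of two matroids of density at most the integer $\Delta$, and $\Delta$ is sufficiently large, then
\[
\Gamma(\cF)\le\Delta+\frac{\kappa}{\ln\Delta}+O\biggl(\frac{\sqrt{\ln\ln\Delta}}{(\ln\Delta)^{3/2}}\biggr),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Put $N=\lceil\ln^2\Delta\rceil$ and $B=N^3$. Let $L$ be the largest integer for which the number $A$ in \eqref{eq:A} satisfies $AB^4\le\Delta$. Then
\begin{equation}\label{eq:L}
\kappa L=\ln\Delta-O\bigl(\sqrt{\ln\Delta\,\ln\ln\Delta}\bigr).
\end{equation}

First consider a weight vector $Z$ in which each $Z_e$ is a uniformly chosen entry of a fixed list of $N$ numbers. Put $\delta_e=\Ex(Z_e-Z_e')^+\le\Ex Z_e$. Each pair of positions in the list has probability $N^{-2}$, so $Z_e-Z'_e\le N^2\delta_e$ always. Let $S^*$ be a maximum weight feasible set for $Z-Z'$, and put $p_e=\Pr[e\in S^*]$. Then
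\[
\Ex\,\tp(Z-Z')=\sum_e\Ex\bigl[(Z_e-Z'_e)\one\{e\in S^*\}\bigr]\le\sum_e\min\{1,N^2p_e\}\,\delta_e .
\]

For any $H\subseteq E$, replace the coordinates of $Z$ outside $H$ by their means. By independence and Jensen's inequality, this does not increase $\Ex\,\tp(Z)$. Applying Lemma~\ref{lem:few} to the resulting vector gives
\[
\Ex\,Z(E)+\delta(H)\le\Bigl(\Delta+\frac1L\Bigr)\Ex\,\tp(Z)+\frac{10}{B}\sum_{e\in H}\Ex Z_e .
\]
Average this inequality over a random set $H$ with $\Pr[e\in H]=\min\{1,N^2p_e\}$. The vector $p$ is an average of incidence vectors of feasible sets, so $\sum_ep_e\Ex Z_e\le\tp(\Ex Z)\le\Ex\,\tp(Z)$. Since $B=N^3$, we obtain
\begin{equation}\label{eq:lists}
\Ex\,Z(E)+\Ex\,\tp(Z-Z')\le\Bigl(\Delta+\frac1L+\frac{10}{N}\Bigr)\Ex\,\tp(Z).
\end{equation}

Now let $Y$ be an arbitrary weight vector. Independently for each $e$, fill a list with $N$ independent samples of $Y_e$. Given the lists, draw $Z$ and $Z'$ as above, and then average \eqref{eq:lists} over the lists. Unconditionally, $Z$ has the law of $Y$. The vector $Z-Z'$ has the law of $Y-Y'$ with each coordinate independently set to zero with probability $1/N$. Evaluating it on an optimal set for $Y-Y'$ shows that
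\[
\Ex\,\tp(Z-Z')\ge\Bigl(1-\frac1N\Bigr)\Ex\,\tp(Y-Y')\ge\Ex\,\tp(Y-Y')-\frac1N\,\Ex\,\tp(Y).
\]
By Lemma~\ref{lem:red}, $\Gamma(\cF)\le\Delta+1/L+11/N$. The theorem follows from \eqref{eq:L}.
\end{proof}

Together with Theorem~\ref{thm:twohard}, this proves Theorem~\ref{thm:two}.

\section{Concluding Remarks}

With correlated prices, the prophet can earn $D+1$ times as much as the trader. We have determined how much of the additive term survives when the stocks are independent. For a matroid with $D\ge2$, it disappears. In the worst case, $(\kappa+o(1))/\ln D$ of it survives for two matroids with integer $D$, and a constant fraction survives for three.

Theorem~\ref{thm:matroid} is exact for each individual matroid, whereas Theorem~\ref{thm:two} is asymptotic and concerns the worst case over a class. We do not know $\Gamma_\Delta$ exactly for any $\Delta\ge2$. Our hard instances use parallel edges, that is, stocks that share both of their categories, and the second-order term may be smaller for simple graphs. The guarantee uses the integrality of $\Delta$ when it applies Hall's theorem. It would be interesting to know whether the constant $\kappa$ also governs non-integer densities and matchings in non-bipartite graphs.

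\end{document}
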